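\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\ssql}{\operatorname{ssql}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}

\title{A Gap Theorem for Word Measures\\ on Compact Classical Groups}
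\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a word in a free group which is not a proper power. Puder and Shomroni conjectured that the slowest decay among the $w$-expectations of stable irreducible characters $\psi$ of $\UU(n)$, $\OO(n)$ or $\Sp(n)$ is $\dim(\psi)^{-\ssql(w)}$, where $\ssql(w)\ge 1$ is the stable square length. The best bound known for all such words is $1/\dim(\psi)$. We determine exactly when it is sharp. If $\ssql(w)=1$, the conjecture holds for $w$. Otherwise, and in particular whenever $w$ has primitivity rank at least $3$, all stable irreducible characters have expectation $O(\dim(\psi)^{-1-\eps})$, with an explicit $\eps>0$ depending only on the length of $w$. The proof replaces the Weingarten expansion by one adapted to a stacking of $w$, whose terms of order $1/\dim(\psi)$ are all positive and come from $\pi_1$-injective surfaces.
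\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the rate at which Fourier coefficients of word measures decay. For the wreath products $G\wr S_n$, Shomroni \cite{Sho23} proved that the stable irreducible characters of degree at least $2$ have $w$-expectation $O(n^{-\pi(w)})$ when $w$ is a non-power. Brodsky \cite{Bro24} proved the same for $\UU(n)$. Here $\pi(w)$ is the primitivity rank: the least rank of a subgroup containing $w$ as a non-primitive element. These bounds do not improve as the degree grows. The question behind them, \cite[Conjecture 1.5]{Sho23}, is which power of the \emph{dimension} governs the decay. We study it for the compact classical groups.

We first recall the two sides of the question.

\subsection*{Which averages are studied?}

Let $F_r$ be the free group of rank $r$, let $w\in F_r$, and let $G$ be a compact group. For a function $\psi$ on $G$ put
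\[
\EX_w[\psi]=\int_{G^r}\psi\big(w(g_1,\dots,g_r)\big)\,dg_1\cdots dg_r .
\]
We call $w$ a \textbf{non-power} if $w\neq1$ and $w$ is not a proper power. Conjugating $w$ does not change $\EX_w$ on class functions, so we take $w$ to be cyclically reduced, of length $L$.

A \textbf{stable irreducible character} of $\OO(n)$ or $\Sp(n)$ is the sequence of characters attached to one fixed partition $\lambda$. Its \textbf{degree} is $d=|\lambda|$. For $\UU(n)$ one fixes two partitions $\lambda^+,\lambda^-$, which give the positive and the negative entries of the highest weight, and $d=|\lambda^+|+|\lambda^-|$. In all cases $\dim(\psi)=\Theta(n^d)$, and $\EX_w[\psi]$ is a rational function of $n$ for large $n$ \cite{MP19,MP24}. All asymptotic notation refers to $n\to\infty$, with constants that may depend on $w$ and $\psi$.

\subsection*{Which invariant should govern them?}

Let $\Omega$ be the bouquet with $\pi_1(\Omega)=F_r$. Consider a compact surface $\Sigma$, orientable or not, and a map $f\colon\Sigma\to\Omega$ under which the boundary components spell nonzero powers $w^{a_1},\dots,w^{a_m}$, with $m\geq1$. Its \textbf{degree} is $\deg(\Sigma)=\sum|a_i|$.

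\begin{definition}\label{def:ssql}
Let $w$ be a non-power. A surface as above is \textbf{essential} if it is connected, $\chi(\Sigma)<0$, and $f_*$ is injective on $\pi_1(\Sigma)$. The \textbf{stable square length} of $w$ is
\[
\ssql(w)=\inf\Big\{\frac{-\chi(\Sigma)}{\deg(\Sigma)}:\ \Sigma\text{ is essential}\Big\},\qquad \inf\emptyset=\infty .
\]
\end{definition}

This invariant is due to Wilton \cite{Wil24} and was named in \cite[Definition 5.1]{PS23}. Those papers impose an efficiency condition in place of $\chi(\Sigma)<0$; see Lemma~\ref{lem:labels}. One has $\ssql(w)\ge1$ for every non-power.

The conjecture of Hanany and Puder \cite{HP23} restated in \cite{Sho23} predicted the exponent $\pi(w)-1$. Ta Shma \cite{TS26} has shown that it fails in general. For the classical groups, the conjectured answer is the following.

\begin{conjecture}[Puder--Shomroni \cite{PS23}]\label{conj}
In each of the families $\UU(n)$, $\OO(n)$, $\Sp(n)$, every stable irreducible character satisfies $\EX_w[\psi]=O(\dim(\psi)^{-\ssql(w)})$, and this exponent is attained by some nontrivial $\psi$.
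\end{conjecture}

\subsection*{Statement of the main result}

Table~\ref{table} lists earlier bounds for non-powers. The number $k\ge 1$ in it is the alternation of a stacking of $w$, which we define in Section~\ref{sec:stackings}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Paper & Groups & Stable characters & Bound\\ \hline\hline
\cite{MP19} & $\UU(n)$ & polynomial & $\dim(\psi)^{-2\operatorname{scl}(w)}$\\ \hline
\cite{Bro24}, \cite{Sho23} & $\UU(n)$, $G\wr S_n$ & degree $\ge2$ & $n^{-\pi(w)}$\\ \hline
\cite{MdlS24} & $\UU(n)$ & all & $\dim(\psi)^{-1/6}$\\ \hline
\cite{Cas24} & $S_n$ & all & $\dim(\psi)^{-1}$\\ \hline
\cite{TS26} & $S_n$, $\UU(n)$ & all & $\dim(\psi)^{-k}$\\ \hline
This paper & $\UU(n),\OO(n),\Sp(n)$ & all & $\dim(\psi)^{-k-\eps}$, unless $\ssql(w)=k$\\ \hline
\end{tabular}
\caption{Bounds on $\EX_w[\psi]$. The bound of \cite{TS26} also allows partial stackings.}
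\label{table}
\end{table}

\begin{theorem}[Main Result]\label{thm:main}
Let $w$ be a cyclically reduced non-power of length $L$, and put $\eps=L^{-5L^2}$. The following holds in each of the families $\UU(n)$, $\OO(n)$, $\Sp(n)$.
\begin{enumerate}
\item If $\ssql(w)=1$, then $\EX_w[\psi]=O(\dim(\psi)^{-1})$ for every stable irreducible character $\psi$, and $\EX_w[\psi]=\Theta(\dim(\psi)^{-1})$ for infinitely many of them.
\item Otherwise $\ssql(w)\ge1+\eps$, and every stable irreducible character satisfies
\[
\EX_w[\psi]=O\big(\dim(\psi)^{-1-\eps}\big).
\]
\end{enumerate}
\end{theorem}

The point of part (2) is that $\eps$ does not depend on $\psi$, so the saving over $1/\dim(\psi)$ is a power of $n$ that grows linearly with the degree. Louder and Wilton \cite{LW22,LW24} proved that the presentation complex of $w$ has uniform negative immersions when $\pi(w)\ge3$. In particular $\ssql(w)>1$ for such words; see also \cite{Wil24}. This gives:

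\begin{corollary}\label{cor:pi}
If $\pi(w)\ge3$, then every stable irreducible character of $\UU(n)$, $\OO(n)$ or $\Sp(n)$ satisfies $\EX_w[\psi]=O(\dim(\psi)^{-1-\eps})$.
\end{corollary}

The results of \cite{TS26} do not cover this. They go beyond the exponent $1$ only for words with a $2$-alternating partial stacking. The word $(abab^{-1})^2cac^{-1}$ studied there has $\pi(w)=3$ and no such stacking, and no non-primitive word in $F_2$ has one. In $F_2$, Theorem~\ref{thm:main} decides for every non-power whether the exponent $1$ can be improved.

The same alternative holds above every alternation number.

\begin{theorem}\label{thm:k}
Let $w$ be a cyclically reduced non-power in which no generator occurs exactly once, and suppose that $w$ has a $k$-alternating stacking, with $k\geq1$. Then Theorem~\ref{thm:main} holds with $1$ replaced by $k$. That is, either $\ssql(w)=k$ and Conjecture~\ref{conj} holds for $w$, with the exponent attained infinitely often, or $\ssql(w)\ge k+\eps$ and $\EX_w[\psi]=O(\dim(\psi)^{-k-\eps})$ for all $\psi$.
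\end{theorem}

Which case occurs is decided by the finite linear system in the proof of Lemma~\ref{lem:LP}. We do not prove Conjecture~\ref{conj} in full. In the second case we do not identify the true exponent, and our $\eps$ is very small.

\subsection*{Application: the Frobenius sum of a one-relator group}

For a finite group $G$, the sum $\sum_\psi\dim(\psi)\EX_w[\psi]$ over its irreducible characters equals the number of homomorphisms from $F_r/\langle\!\langle w\rangle\!\rangle$ to $G$, divided by $|G|^{r-1}$. For a classical family we may form the same sum over the stable irreducible characters, expanding each term in powers of $1/n$. The bound $1/\dim(\psi)$ is just too weak to give this sum a meaning.

\begin{corollary}\label{cor:frob}
Let $w$ be a non-power. In each of the three families, $\sum_\psi\dim(\psi)\EX_w[\psi]$ converges as a formal power series in $1/n$ if and only if $\ssql(w)>1$. In that case only characters of degree at most $t/\eps$ affect the coefficient of $n^{-t}$.
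\end{corollary}

\subsection*{Related works}

Stackings were introduced by Louder and Wilton \cite{LW17}, in parallel with the work of Helfer and Wise \cite{HW16}. Bounding the Euler characteristic of a surface by ordering the occurrences of letters goes back to Duncan and Howie \cite{DH91}, and alternation is due to Ta Shma \cite{TS26}. The use of projections onto irreducible representations to forbid certain matchings in a word integral comes from \cite{MdlS24,Cas24}. Describing surfaces by polygons and a linear program follows Culler \cite{Cul81}, Calegari \cite{Cal09} and Louder--Wilton \cite{LW24}.

The new ingredient is the way we integrate. The Weingarten calculus \cite{CS06} expands Haar integrals in the basis of matchings. In that basis many surfaces reach the order $1/\dim(\psi)$ and then cancel. We use instead a basis built up one occurrence of a letter at a time, in the order given by a stacking. It is a variant of the path bases for Brauer algebras \cite{LR97}. In this basis all those cancellations take place at once, and every departure from a rigid local picture costs a definite power of $n$.

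\subsection*{Overview of the paper}

\begin{itemize}
\item[Sec.~\ref{sec:tensors}:] Stable characters are expressed through traceless tensors.
\item[Sec.~\ref{sec:stackings}:] We define stackings, taut polygons and band surfaces.
\item[Sec.~\ref{sec:flat}:] We show that flat band surfaces are essential, and that if there are none then nothing comes close to being one.
\item[Sec.~\ref{sec:sweep}:] We state the Sweeping Lemma and derive an integration formula from it.
\item[Sec.~\ref{sec:main}:] We prove the results stated above.
\item[Sec.~\ref{sec:proofsweep}:] We prove the Sweeping Lemma.
\end{itemize}

\section{Stable Characters and Traceless Tensors}\label{sec:tensors}

The symplectic case will follow by duality at the end of Section~\ref{sec:main}. Until then the group is $\OO(n)$ or $\UU(n)$, acting on $V=\mathbb C^n$.

A \textbf{leg} is a tensor factor. For $\OO(n)$ every leg is a copy of $V$, and any two legs are \textbf{compatible}. For $\UU(n)$ a leg has type $V$ or $V^*$, and two legs are compatible if their types differ. Two compatible legs can be contracted.

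Write $V^A$ for the tensor product over a finite set $A$ of legs. A \textbf{matching} $\mu$ of $A$ is a partition of $A$ into compatible pairs. It defines an invariant tensor $e_\mu\in V^A$. A matching of the inputs and outputs of $\operatorname{End}(V^A)$ is called a \textbf{diagram}, and its pairs are called \textbf{strings}. A string joining two inputs is a \textbf{cap}, and one joining two outputs is a \textbf{cup}. A diagram has as many caps as cups. When matchings are contracted with each other, each closed loop contributes a factor $n$.

Let $\T(A)\subseteq V^A$ be the space of \textbf{traceless} tensors, those killed by every contraction of two compatible legs. Let $P=P_A$ be the orthogonal projection onto it, and let $S_A$ be the group of type-preserving permutations of $A$.

\begin{fact}[\cite{Wey39,Koi89}]\label{fact:weyl}
\leavevmode
\begin{enumerate}
\item The tensors $e_\mu$ span the invariants of $V^A$.
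\item For large $n$ we have $\T(A)=\bigoplus_\psi \psi\otimes\tau_\psi$. Here $\psi$ runs over the stable irreducible characters of degree $|A|$; in the unitary case, over those for which $|\lambda^+|$ is the number of legs of type $V$. The map $\psi\mapsto\tau_\psi$ is a bijection onto the irreducible characters of $S_A$, and it does not depend on $n$.
\end{enumerate}
\end{fact}

For $\sigma\in S_A$ we therefore have
\begin{equation}\label{eq:Z}
Z_{A,\sigma}:=\EX_w\big[g\mapsto \tr(\sigma g\mid\T(A))\big]=\sum_\psi\tau_\psi(\sigma)\,\EX_w[\psi].
\end{equation}
By orthogonality of characters, each $\EX_w[\psi]$ is in turn a linear combination of the $Z_{A,\sigma}$, with coefficients independent of $n$.

\begin{lemma}\label{lem:inverse}
Let $(X,\rho)$ be a finite metric space, let $c>0$, and let $R=R(n)$ be an $X\times X$ matrix with $R_{xy}=O(n^{-\max(c,\rho(x,y))})$. Then $I+R$ is invertible for large $n$, and the entries of $(I+R)^{-1}-I$ satisfy the same bounds.
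\end{lemma}

\begin{proof}
By the triangle inequality, the entries of each fixed power $R^j$ with $j\ge1$ satisfy these bounds. The tail $\sum_{j\ge J}(-R)^j$ has norm $O(n^{-cJ})$, which is small enough once $J$ is large.
\end{proof}

For a diagram $D$, let $m(D)$ be the number of its strings that are not strings of the identity diagram.

\begin{lemma}\label{lem:P}
For large $n$ we can write $P=\mathrm{Id}+\sum_{D\ne \mathrm{Id}}a_D(n)\,D$ with $a_D(n)=O(n^{-m(D)/2})$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the span of the diagrams that have a cap, and let $H=\sum\theta^*\theta$, summed over all contractions $\theta$ of two compatible legs. Then $H$ is self-adjoint with kernel $\T(A)$. So $\mathrm{Id}-P$ is a polynomial in $H$ without constant term, and it lies in $\mathcal I$. Also $P\perp\mathcal I$ in the Hilbert--Schmidt inner product, because a cap kills $P$. Thus $\mathrm{Id}-P$ is the orthogonal projection of $\mathrm{Id}$ to $\mathcal I$.

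Put $\rho(D,D')=\frac12|D\setminus D'|$, regarding diagrams as sets of strings. This is a metric. The union of $D$ and $D'$ has at most $|A|-\rho(D,D')$ loops, since a loop that is not a common string uses at least two strings of $D$. Hence $n^{-|A|}\langle D,D'\rangle\le n^{-\rho(D,D')}$, with equality for $D=D'$. Solve the normal equations for the projection using Lemma~\ref{lem:inverse}. The coefficient of $D$ is then $O(n^{-\rho(D,\mathrm{Id})})$.
\end{proof}

\section{Stackings and Band Surfaces}\label{sec:stackings}

\subsection*{Stars and polygons}

\begin{definition}
A \textbf{star} consists of a finite set of \textbf{ports} and a finite set of \textbf{corners}. The corners are distinct real numbers, thought of as heights, and each corner is attached to two different ports. We write $C_p$ for the set of corners attached to the port $p$.

A \textbf{band} is a triple $(p;c,c')$ with $c<c'$ in $C_p$. Its \textbf{interval} is the open interval $(c,c')$.

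A \textbf{polygon} $Q$ is a cyclic sequence $c_1,b_1,\dots,c_m,b_m$, taken up to rotation and reversal, in which the band $b_i$ joins the corners $c_i$ and $c_{i+1}$, and consecutive bands lie on different ports. Its length is $|Q|=m$.
\end{definition}

An occurrence of a corner in $Q$ is a \textbf{peak} if both of its neighbours are lower, a \textbf{pit} if both are higher, and a \textbf{switch} otherwise. There are as many pits as peaks, so
\begin{equation}\label{eq:length}
|Q|=2\pk(Q)+\sw(Q),
\end{equation}
where $\pk$ and $\sw$ count peaks and switches. If the star has at most $L$ corners, then $|Q|\le 2L\pk(Q)$.

\begin{definition}
A polygon is \textbf{taut} if it has exactly one peak, and no two of its bands lie on the same port and have intersecting intervals.
\end{definition}

\subsection*{The star of a stacked word}

From now on we assume that each generator of $F_r$ occurs at least twice in $w$. In particular $L\ge4$. Let $S_w\to\Omega$ be the cycle of length $L$ that spells $w$.

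The ports are the $2r$ ends of the petals of $\Omega$, and $\bar p$ denotes the other end of the petal containing $p$. The corners are the vertices of $S_w$. Each is attached to the two ports through which $S_w$ passes there, and these differ because $w$ is cyclically reduced. The edges of $S_w$ over a petal give a bijection $C_p\to C_{\bar p}$.

A \textbf{stacking} is an assignment of distinct heights to the corners for which all these bijections preserve order.

\begin{fact}[Louder--Wilton \cite{LW17}]\label{fact:stack}
Every non-power has a stacking.
\end{fact}

A stacking orders the edges of $S_w$ over each petal. The greatest of them is \textbf{high} and the least is \textbf{low}; no edge is both. Following \cite{TS26}, the stacking is \textbf{$k$-alternating} if there are $k$ high edges and $k$ low edges that alternate around $S_w$. Every stacking is $1$-alternating. We fix a $k$-alternating stacking and mark $2k$ such edges.

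The bijection $C_p\to C_{\bar p}$ carries each band $b$ on $p$ to an \textbf{opposite} band $\bar b$ on $\bar p$.

\begin{definition}
Take a nonempty finite family of polygons, and pair each of their bands with an occurrence of the opposite band. Realize each polygon as a disc whose sides are its corners and its bands. Join each pair of bands by a rectangle, matching lower end with lower end. The result is a \textbf{band surface} $\Sigma$. It need not be connected.
\end{definition}

Sending discs to the vertex of $\Omega$ and rectangles to petals gives a map $f\colon\Sigma\to\Omega$. The boundary $\partial\Sigma$ covers $S_w$, say with degree $d$. Its edges are the free sides of the rectangles, and each is either the \textbf{upper} or the \textbf{lower} side of its rectangle. The switches are exactly the places where an upper edge meets a lower edge.

There are $Ld$ corners and $Ld/2$ rectangles. So \eqref{eq:length} gives
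\begin{equation}\label{eq:count}
-\chi(\Sigma)-kd=\sum_Q\big(\pk(Q)-1\big)+\Big(\frac12\sum_Q\sw(Q)-kd\Big).
\end{equation}
Both terms on the right are nonnegative. For the second, note that an edge of $\partial\Sigma$ over a high edge is upper, and one over a low edge is lower. So there is a switch between any two consecutive marked edges of $\partial\Sigma$.

\begin{example}\label{ex}
For $w=a^2b^2$, let $c_0,c_1,c_2,c_3$ be the corners preceding the four letters. Then $c_0<c_1<c_3<c_2$ is a stacking. The four corners form a taut polygon with peak $c_2$, pit $c_0$ and one band on each port. Pairing its opposite bands gives a band surface with $d=1$ and $\chi=-1$.
\end{example}

\subsection*{Lines and labels}

Let $T$ be the universal cover of $\Omega$. A \textbf{line} is a component of the pullback of $S_w$ to $T$. Each line embeds in $T$ as a geodesic, and the lines through a given vertex correspond to the corners.

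Let $\Sigma$ be a connected surface whose boundary spells powers of $w$, and lift $f$ to $\widetilde\Sigma\to T$. Each boundary component of $\widetilde\Sigma$ maps isomorphically onto a line, which we call its \textbf{label}.

\begin{lemma}\label{lem:labels}
Suppose $\chi(\Sigma)<0$. Then $\Sigma$ is essential if and only if distinct boundary components of $\widetilde\Sigma$ have distinct labels.
\end{lemma}

\begin{proof}
Since $\chi(\Sigma)<0$, distinct boundary components have stabilizers that intersect trivially. If two of them have the same label, then both stabilizers map into one cyclic group, so $f_*$ is not injective. Conversely, $\ker f_*$ preserves labels. If the labels are distinct, it fixes every boundary component and is therefore trivial.
\end{proof}

Distinctness of labels is the efficiency condition of \cite{Wil24,PS23}. It fails for annuli and M\"obius bands.

\section{Flat Surfaces}\label{sec:flat}

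\begin{definition}
A band surface of degree $d$ is \textbf{flat} if all its polygons are taut and $-\chi=kd$.
\end{definition}

The surface in Example~\ref{ex} is flat. By \eqref{eq:count}, the components of a flat surface are flat. So are its finite covers, and so are disjoint unions of flat surfaces.

\begin{proposition}\label{prop:essential}
A connected flat surface is essential.
\end{proposition}

\begin{proof}
\textbf{Step 1: local structure.} By \eqref{eq:count}, there is exactly one switch between consecutive marked edges of $\partial\Sigma$. This has two consequences.

\begin{itemize}
\item[(a)] Every maximal run of upper edges in $\partial\Sigma$ contains a high edge, and every maximal run of lower edges contains a low edge.
\item[(b)] At all the switches lying over a given corner $c$, the band that descends from $c$ uses the same port. It is the port facing the nearest marked high edge along the segment of $S_w$ between marked edges that contains $c$.
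\end{itemize}

A taut polygon can repeat a corner only as two switches, one on each of its monotone sides. By (b), the two bands descending from them would share a port, and their intervals would intersect. So no polygon of $\Sigma$ repeats a corner. It follows that:

\begin{itemize}
\item[(c)] For each polygon $Q$ and each real $t$, the bands of $Q$ whose \emph{closed} intervals contain $t$ lie on distinct ports.
\end{itemize}

Indeed, any two such bands are either consecutive in $Q$ or have intersecting open intervals.

\textbf{Step 2: heights of lines.} We assign a real number $h(\ell)$ to every line so that, at each vertex of $T$, the lines through it are ordered like their corners. Treat the vertices one at a time, each new vertex being adjacent to exactly one earlier vertex. The lines through the new vertex that already have a height are those that use the connecting edge. They are in the correct order by the definition of a stacking, so the others can be inserted among them.

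Let $Y$ be the tree whose vertices are the polygons of $\widetilde\Sigma$ and whose edges are its rectangles. It maps to $T$. Each boundary component of $\widetilde\Sigma$ traces a geodesic in $Y$, and we give it the height of its label. For an edge $y$ of $Y$, let $h^-(y)<h^+(y)$ be the heights of the two boundary components along it.

\textbf{Step 3: labels are distinct.} Suppose not. Among pairs of distinct boundary components with a common label, choose $\beta,\beta'$ at the least distance in $Y$. Let $\ell$ be their label and put $t=h(\ell)$. They are disjoint in $Y$, because no polygon repeats a corner. Let $\gamma$ be the geodesic in $Y$ from $\beta$ to $\beta'$.

Suppose first that $h^-(y)\le t\le h^+(y)$ for every edge $y$ of $\gamma$. By (c), the tree $\beta\cup\gamma\cup\beta'$ is mapped to $T$ locally injectively, and hence injectively. This is impossible, since $\beta$ and $\beta'$ have the same image.

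So by symmetry we may assume that
\[
t_0=\min_{y\in\gamma}h^+(y)<t.
\]
Let $y$ attain this minimum, and let $\alpha$ be the boundary component along its upper side. We claim that $\gamma$ contains the whole maximal run of upper edges of $\alpha$ through $y$.

To see this, suppose that $\gamma$ follows the run into a polygon $Q$ in which the run continues. Then $\alpha$ passes through the unique peak of $Q$, so all other corners of $Q$ have height less than $t_0$. In particular $Q$ is not an endpoint of $\gamma$, since each endpoint has a corner of height $t$. Moreover, the only edges at $Q$ with $h^+\ge t_0$ are the two along $\alpha$. So $\gamma$ continues along $\alpha$, which proves the claim.

By (a), $\gamma$ contains an edge $y'$ along which $\alpha$ is high. Let $z$ be its image in $T$. The label of $\alpha$ is the highest line through $z$, so $\ell$ does not pass through $z$. The image of $\gamma$ starts and ends on $\ell$. It must therefore cross $z$ a second time, along an edge $y''\neq y'$.

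Let $\alpha'$ be the boundary component along the upper side of $y''$. Its height is at least $t_0$ and its label passes through $z$, so it has the same label as $\alpha$. Also $\alpha'\neq\alpha$, because $\alpha$ maps injectively to $T$. But $\alpha$ and $\alpha'$ are closer to each other than $\beta$ and $\beta'$ are. This is a contradiction.

Since $\chi(\Sigma)=-kd<0$, Lemma~\ref{lem:labels} finishes the proof.
\end{proof}

The next lemma says that if there is no flat surface, then every approximation to one has errors in proportion to its size.

\begin{lemma}\label{lem:LP}
Suppose that $w$ has no flat surface. Let $\mathcal B$ be a multiset of $Ld$ bands, and let $Q_1,\dots,Q_q$ be taut polygons formed from disjoint parts of $\mathcal B$. Let $e\geq0$, and suppose that each of the following is at most $8Le$:
\begin{enumerate}
\item the number of members of $\mathcal B$ not used by the $Q_i$;
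\item $\sum_{\{b,\bar b\}}|\mathcal B(b)-\mathcal B(\bar b)|$, where $\mathcal B(b)$ is the multiplicity of $b$;
\item $|Ld/2-kd-q|$.
\end{enumerate}
Then $e\ge\eps d$.
\end{lemma}

\begin{proof}
Define an integer matrix $N$ with one column for each taut polygon $Q$. For each pair $\{b,\bar b\}$ it has a row that records the number of occurrences of $b$ in $Q$ minus the number of occurrences of $\bar b$. It has one more row, with entries $(L-2k)|Q|-2L$. There are at most $L^2$ rows, and the entries have absolute value at most $2L^2$.

A nonzero integer vector $x\ge0$ with $Nx=0$ describes a family of taut polygons whose bands can be paired, and the last row then says that $-\chi=kd$. So there is no such vector, and hence no real one either. By Gordan's theorem there is a vector $\xi$ such that all entries of $N^{\mathsf T}\xi$ are at least $1$. Taking a basic solution and using Cramer's rule, we may assume that
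\[
\|\xi\|_\infty\le K:=(2L^4)^{L^2}.
\]

Let $x$ count the polygons $Q_i$, put $E=8Le$, and let $j\le E$ be the number in (1). The band rows of $Nx$ have absolute values summing to at most $2E$. The last entry of $Nx$ is
\[
(L-2k)(Ld-j)-2Lq=2L(Ld/2-kd-q)-(L-2k)j,
\]
which has absolute value at most $3LE$. Hence $q\le\langle\xi,Nx\rangle\le4LKE$. Since $Ld\le2Lq+E$, we get
\[
d\le9LKE=72L^2Ke.
\]
Finally, $72L^2K\le L^{5L^2}$ for $L\ge4$.
\end{proof}

\begin{proposition}\label{prop:ssql}
If $w$ has a flat surface, then $\ssql(w)=k$. Otherwise $\ssql(w)\ge k+\eps$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be essential, of degree $d$. As in \cite{Cul81}, make $f$ transverse to the midpoints of the petals. Closed curves in their preimage bound discs, because $f_*$ is injective, and can be removed by a homotopy. The remaining arcs cut $\Sigma$ into simply connected pieces, again by injectivity. By Lemma~\ref{lem:labels}, the two ends of an arc lie over different edges of $S_w$. So $\Sigma$ is a band surface, and \eqref{eq:count} gives
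\[
e:=-\chi(\Sigma)-kd\ge0 .
\]
Together with Proposition~\ref{prop:essential}, this proves the first statement.

Number the edges of $S_w$ over each petal in increasing order. Define the length of an arc to be the difference between the numbers at its ends. Choose the system of arcs above so that the total length is as small as possible. We claim that every polygon $Q$ with one peak is then taut.

If not, two bands of $Q$ lie on the same port and have intersecting intervals. They lie on different monotone sides of $Q$. Let their arcs have end numbers $i<j$ and $i'<j'$, so that $\max(i,i')<\min(j,j')$. A homotopy of $f$ pushes the two arcs together across $Q$. It replaces them by one arc joining the two upper ends and one joining the two lower ends. This lowers the total length by $2(\min(j,j')-\max(i,i'))>0$, which is a contradiction.

By \eqref{eq:count}, at most $e$ polygons are not taut, and together they have at most $2e$ peaks. They therefore use at most $4Le$ bands. If $q$ is the number of taut polygons, then $0\le Ld/2-kd-q\le2e$. If there is no flat surface, Lemma~\ref{lem:LP}, applied to the bands of all the polygons of $\Sigma$, gives $e\ge\eps d$.
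\end{proof}

\section{The Sweeping Lemma}\label{sec:sweep}

Fix a set $A$ of $d\geq1$ legs, and consider any star. Give each corner $d$ legs at each of its two ports, with dual types at the two ports. Place at the corner a \textbf{corner box} joining these two sets of legs. The box is the traceless projector $P$, possibly composed with a permutation.

A matching $\mu_p$ of the legs at a port $p$ is \textbf{reduced} if none of its pairs lies within a single corner. Each pair then gives a band. Draw it as a vertical string from its lower corner to its upper corner, and call its upper leg \textbf{closing}. The \textbf{profile} of $\mu_p$ records the number of closing legs at each corner of $C_p$.

\begin{definition}\label{def:g}
A \textbf{gap} of $p$ is an interval between consecutive elements of $C_p$. In every gap, insert a \textbf{gap box}: the traceless projector on all the strings of $\mu_p$ that cross that gap. This turns $e_{\mu_p}$ into an invariant tensor $g^0_{\mu_p}$ on the legs at $p$.

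Given reduced matchings $\mu=(\mu_p)$ at all the ports, let $\langle\mu\rangle$ be the number obtained by contracting all the $g^0_{\mu_p}$ with all the corner boxes.
\end{definition}

If every projector is replaced by the identity, the strings close up into polygons. We call these the \textbf{polygons of $\mu$}. For a corner $c$, let $\kappa_c$ and $\kappa'_c$ be the numbers of closing legs at its two ports.

\begin{lemma}[The Sweeping Lemma]\label{lem:sweep}
Suppose that the star has at most $L$ corners. For large $n$, the number $\langle\mu\rangle$ is a sum of terms $a(n)\,n^\Lambda$, indexed by a finite set that does not depend on $n$. Each term comes with a system of $\Lambda$ loops and with nonnegative integers $M,\Pi,q$. Writing $u=\Pi-\Lambda$, these have the following properties.
\begin{enumerate}
\item We have $a(n)=O(n^{-M/2})$, and all but at most $M$ of the loops are polygons of $\mu$.
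\item We have $\Lambda\le\Pi\le\sum_c\min(\kappa_c,\kappa_c')$.
\item Among the loops are $q$ taut polygons of $\mu$, where $0\le\Pi-q\le M+2u$. At most $4L(M+u)$ bands of $\mu$ lie outside these $q$ polygons.
\item At most one term has $M=0$. In that term $a(n)=1$, and the loops are the polygons of $\mu$. If all the polygons of $\mu$ are taut, then this term is present and has $u=0$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:proofsweep}. We use the lemma twice: first for a star with two ports, and then for the star of $w$.

\subsection*{An integration formula}

Fix a port $p$ in the star of $w$, and let $\mathcal H_p$ be the tensor product of the traceless spaces at the corners in $C_p$. For a reduced matching $\mu$ at $p$, let $g_\mu\in\mathcal H_p$ be the orthogonal projection of $g_\mu^0$. Every such matching has $s_p=d\,|C_p|/2$ pairs.

\begin{proposition}\label{prop:W}
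For large $n$, the orthogonal projection onto the invariants of $\mathcal H_p$ equals $\sum_{\mu,\nu}W_{\mu\nu}\,g_\mu g_\nu^*$, summed over reduced matchings. Here $W_{\mu\nu}=0$ unless $\mu$ and $\nu$ have the same profile, and
\[
W_{\mu\nu}=n^{-s_p}\Big(\delta_{\mu\nu}+O\big(n^{-\max(1,|\mu\setminus\nu|)/4}\big)\Big).
\]
\end{proposition}

\begin{proof}
Write $s=s_p$. The inner product $\langle g_\mu,g_\nu\rangle$ is the number in Definition~\ref{def:g} for a star with two ports, which carry $\mu$ and the mirror image of $\nu$.

Suppose that the profiles differ. Then in some gap the two ports carry different numbers of strings. Expand everything below the two boxes in that gap into diagrams. Each resulting diagram matches the inputs of these two boxes among themselves, so it must join two inputs of the larger box. Hence $\langle g_\mu,g_\nu\rangle=0$.

In general, consider a term given by Lemma~\ref{lem:sweep}. By (2) we have $\Lambda\le s$. A polygon is either a common pair of $\mu$ and $\nu$, or uses at least two pairs of $\mu\setminus\nu$. So by (1) we also have $\Lambda\le s-\frac12|\mu\setminus\nu|+M$. Averaging the two bounds gives
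\[
\Lambda-M/2\le s-\tfrac14|\mu\setminus\nu| .
\]
If $\mu=\nu$, there are $s$ polygons, all of length $2$ and taut. By (4) they contribute $n^s$, and all other terms are $O(n^{s-1/2})$.

So Lemma~\ref{lem:inverse} applies to $n^{-s}$ times the Gram matrix of the $g_\mu$, with the metric $\frac14|\mu\setminus\nu|$ and $c=\frac14$. The inverse $W$ of the Gram matrix has the stated form.

In particular the $g_\mu$ are linearly independent. By Fact~\ref{fact:weyl}, the invariants of $\mathcal H_p$ are spanned by the projections of the $e_\mu$, and these vanish unless $\mu$ is reduced. So the $g_\mu$ form a basis of the invariants, and the formula follows.
\end{proof}

Now write $\tr(\sigma\,w(g_1,\dots,g_r)\mid\T(A))$ as a ring of $L$ matrices, one for each edge of $S_w$. Consecutive matrices are joined by the corner boxes. These are equal to $P$, except for one that is equal to $\sigma P$.

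Each occurrence of a generator or its inverse has one index at each of the two ports $p,\bar p$ of its petal. Integrating over that generator gives the projection onto the invariants of $\mathcal H_p$, with one index at $p$ and the other at $\bar p$. The stacking orders $C_p$ and $C_{\bar p}$ in the same way, so the tensors $g_\mu$ have the form of Definition~\ref{def:g} at both ports. We obtain
\begin{equation}\label{eq:formula}
Z_{A,\sigma}=\sum_{\mu=(\mu_p)}\ \langle\mu\rangle\prod_{\{p,\bar p\}}W_{\mu_p\mu_{\bar p}} ,
\end{equation}
where legs at $p$ and at $\bar p$ are identified along the edges of $S_w$.

\section{Proof of the Main Result}\label{sec:main}

The plan is as follows. Each term of \eqref{eq:formula} has order at most $n^{-kd-e}$, where $e\ge0$ measures how far the term is from a flat surface. If flat surfaces exist, the terms with $e=0$ count them and cannot cancel. If none exist, Lemma~\ref{lem:LP} forces $e\ge\eps d$.

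\begin{proposition}\label{prop:Z}
Let $|A|=d\geq1$ and $\sigma\in S_A$. Then $n^{kd}Z_{A,\sigma}$ tends to a nonnegative integer.
\begin{enumerate}
\item If $w$ has a flat surface, then this integer is positive for some pairs $(A,\sigma)$ with $d$ arbitrarily large.
\item If $w$ has no flat surface, then $Z_{A,\sigma}=O(n^{-(k+\eps)d})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Expand each $\langle\mu\rangle$ in \eqref{eq:formula} by the Sweeping Lemma. We may assume that $\mu_p$ and $\mu_{\bar p}$ have the same profile for every $p$.

The number of closing legs is then the same at both ends of each edge of $S_w$, so it defines a function on these edges. This function equals $d$ on high edges and $0$ on low edges, because the matchings are reduced. Its total variation around $S_w$ is therefore
\[
\sum_c|\kappa_c-\kappa_c'|\ge2kd .
\]
There are $Ld$ bands in all, and each has one closing leg. So $\sum_c(\kappa_c+\kappa'_c)=Ld$, and Lemma~\ref{lem:sweep}(2) gives
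\[
\Pi=Ld/2-kd-v\qquad\text{with } v\ge0 .
\]

Put $R=\sum_{\{p,\bar p\}}|\mu_p\setminus\mu_{\bar p}|$. Since $\sum_{\{p,\bar p\}}s_p=Ld/2$, Proposition~\ref{prop:W} shows that the term is
\begin{equation}\label{eq:e}
O(n^{-kd-e}),\qquad\text{where}\quad e=v+u+\frac M2+\frac R4\ \ge0 .
\end{equation}

\textbf{Terms with $e=0$.} Here $\mu_p=\mu_{\bar p}$ for all $p$, and the loops are the polygons of $\mu$. They are all taut by Lemma~\ref{lem:sweep}(3), and there are $Ld/2-kd$ of them. Pairing each band with its copy at the opposite port gives a flat surface.

Conversely, suppose that $\mu_p=\mu_{\bar p}$ for all $p$ and that the resulting band surface is flat. By Lemma~\ref{lem:sweep}(4), $\mu$ contributes exactly one term with $e=0$, and that term is $n^{-kd}(1+o(1))$. So $n^{kd}Z_{A,\sigma}$ tends to the number of such $\mu$.

Every flat surface of degree $d$ arises in this way for $\OO(n)$. To see this, number the $d$ boundary edges over each edge of $S_w$ so that the numbering is preserved at every corner but one. Let $\sigma$ be the permutation at that corner. The rectangles then define $\mu$.

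For $\UU(n)$, first pass to the orientation double cover and orient it. Give a boundary edge the type $V$ or $V^*$ according to whether its orientation agrees with that of $S_w$. The two free sides of a rectangle run in opposite directions, so the rectangles join compatible legs. In both cases, disjoint unions give arbitrarily large degrees. This proves (1).

\textbf{No flat surface.} Apply Lemma~\ref{lem:LP} to the $Ld$ bands of $\mu$ and the $q$ taut polygons of a given term. By Lemma~\ref{lem:sweep}(3), the three quantities in Lemma~\ref{lem:LP} are bounded respectively by
\[
4L(M+u)\le8Le,\qquad 2R\le 8e,\qquad v+M+2u\le2e .
\]
Hence $e\ge\eps d$ for every term, and \eqref{eq:e} proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Discard the generators that do not occur in $w$. By Proposition~\ref{prop:ssql}, the two cases of the theorem correspond to the existence and the non-existence of a flat surface.

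For $\OO(n)$ and $\UU(n)$, the upper bounds follow from Proposition~\ref{prop:Z} and the inverse of \eqref{eq:Z}, since $\dim(\psi)=\Theta(n^d)$. They also show that $n^{kd}\EX_w[\psi]$ has a limit. If $n^{kd}Z_{A,\sigma}$ has a positive limit, then by \eqref{eq:Z} some $\psi$ of degree $d$ satisfies $\EX_w[\psi]=\Theta(n^{-kd})$. When there is a flat surface, this happens for infinitely many $d$.

For $\Sp(n)$ we use two known facts. First, for large $n$ the orthogonal and symplectic characters attached to $\lambda$ are polynomials $o_\lambda$ and $sp_\lambda$ in the traces $t_j=\tr(g^j)$, independent of $n$. They satisfy
\[
sp_{\lambda'}(t_1,t_2,\dots)=(-1)^{|\lambda|}\,o_\lambda(-t_1,-t_2,\dots),
\]
where $\lambda'$ is the transposed partition \cite{KT87}. Second, for large $n$ the expected product of the traces of $m$ words over $\Sp(n)$ equals $(-1)^m$ times the corresponding rational function for the orthogonal groups, evaluated at $-2n$ \cite[Theorem 1.2]{MP24}.

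It follows that $\EX_w[sp_{\lambda'}]$ is, up to sign, the rational function $\EX_w[o_\lambda]$ evaluated at $-2n$. The two have the same order at infinity, so the symplectic case follows from the orthogonal one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and the corollaries]
Suppose that some generator occurs exactly once in $w$. Then $\EX_w[\psi]=0$ for every nontrivial $\psi$. There is also no essential surface, because the arcs in the proof of Proposition~\ref{prop:ssql} must join different occurrences of a generator. So case (2) holds. For every other word, apply Theorem~\ref{thm:k} with $k=1$, using Fact~\ref{fact:stack}.

Corollary~\ref{cor:pi} follows because $\pi(w)\ge3$ implies $\ssql(w)>1$.

For Corollary~\ref{cor:frob}, suppose first that $\ssql(w)>1$. A character of degree $d$ contributes $O(n^{-\eps d})$, and there are finitely many characters of each degree. If instead $\ssql(w)=1$, then infinitely many characters contribute a nonzero constant term.
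\end{proof}

\section{Proof of the Sweeping Lemma}\label{sec:proofsweep}

Place each corner box at the height of its corner. Place each gap box at a height inside its gap, so that all the boxes have distinct heights. We replace the boxes by diagrams using Lemma~\ref{lem:P}, but in a particular order, and we discard terms that vanish along the way.

\medskip\noindent\textbf{Step 1: the corner boxes.} Expand all the corner boxes. Suppose that a chosen diagram joins two closing legs at the same port. Both legs come directly out of the gap box just below, so the diagram contracts two outputs of a traceless projector. The term is zero, and we discard it.

\medskip\noindent\textbf{Step 2: the gap boxes.} Treat the gap boxes in order of increasing height. When we reach a box, everything below its height has already been replaced by diagrams. If two of its inputs are joined by a path lying below that height, the term is zero and we discard it. Otherwise we expand the box.

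Each term that survives is a system of $\Lambda$ closed loops, and its value is $a(n)n^\Lambda$, where $a(n)$ is the product of the chosen coefficients. Which terms survive does not depend on $n$.

Let $M$ be the sum of $m(D)$ over the chosen diagrams. At a box composed with a permutation, $D$ means the diagram chosen for $P$. Then $a(n)=O(n^{-M/2})$. Call a loop \textbf{plain} if in every box it uses only strings of the identity. A plain loop is a polygon of $\mu$, and at most $M$ loops are not plain. This proves (1).

\medskip\noindent\textbf{Step 3: maxima.} The height along a loop has two kinds of local maxima. One is a cap in a gap box; there are at most $M$ of these. The other is a string in a corner box that joins two closing legs. We call this a \textbf{corner peak}, and let $\Pi$ be the number of corner peaks.

By Step 1, a corner peak joins closing legs at two different ports. So the corner $c$ has at most $\min(\kappa_c,\kappa_c')$ corner peaks.

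The highest point of a loop cannot lie in a gap box. If it did, the loop would meet that box only in caps. Its remaining parts would be paths below the box joining two of its inputs, and the term would have been discarded in Step 2. So every loop has a corner peak, and $\Lambda\le\Pi$. This proves (2).

\medskip\noindent\textbf{Step 4: most loops are taut.} A plain loop with exactly one corner peak is a taut polygon. Indeed, suppose that two of its bands lie on the same port and have intersecting intervals. Then both pass through some gap box of that port. The loop meets the height of this box only in those two strings. Its lower part therefore joins two inputs of the box, and the term would have been discarded in Step 2.

Let $q$ be the number of plain loops with exactly one corner peak, and call all the other loops \textbf{bad}. A bad loop either is not plain or has at least two corner peaks. There are at most $M$ loops of the first kind and at most $u=\Pi-\Lambda$ of the second. Hence $\Lambda-q\le M+u$, and
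\[
0\le \Pi-q\le M+2u .
\]

The bad loops carry $\Pi-q$ corner peaks and at most $M$ caps, so they have at most $2(M+u)$ local maxima. They therefore split into at most $4(M+u)$ monotone pieces. Each piece contains at most $L$ closing legs, one for each corner height. A band whose closing leg lies on a plain loop belongs to that polygon. So at most $4L(M+u)$ bands lie outside the $q$ taut polygons. This proves (3).

\medskip\noindent\textbf{Step 5: the term with $M=0$.} If $M=0$, then the identity was chosen in every box. So $a(n)=1$, and the loops are the polygons of $\mu$.

Suppose that all these polygons are taut. This choice is not discarded in Step 1, because its corner strings join different ports. It is not discarded in Step 2 either. A path joining two inputs of one gap box would belong to a polygon having two bands on the same port with intersecting intervals. Finally, each polygon has exactly one peak, so $u=0$. This proves (4). \qed

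\appendix
\section{Glossary}

\begin{center}
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\ \hline\hline
$L$, $\eps$ & Length of $w$, and $\eps=L^{-5L^2}$\\
$k$ & Alternation of the fixed stacking\\
$d$ & Degree of a character or of a surface\\
$\Omega$, $T$, $S_w$ & The bouquet, its universal cover, and the cycle spelling $w$\\
$p$, $\bar p$, $C_p$ & A port, the opposite port, and the corners attached to $p$\\
$\T(A)$, $P$ & Traceless tensors and the projection onto them\\
$Z_{A,\sigma}$ & Expected trace of $\sigma w$ on $\T(A)$\\
$\langle\mu\rangle$ & Value of a star with reduced matchings $\mu$\\
$\Lambda$, $\Pi$, $M$ & Numbers of loops, corner peaks and non-identity strings in a term\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{MdlS24}
\bibitem[Bro24]{Bro24} Y. Brodsky, \emph{Word measures on unitary groups: improved bounds for small representations}, Int. Math. Res. Not. 2024, no. 14, 10790--10821.
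\bibitem[Cal09]{Cal09} D. Calegari, \emph{Stable commutator length is rational in free groups}, J. Amer. Math. Soc. 22 (2009), 941--961.
\bibitem[Cas24]{Cas24} E. Cassidy, \emph{Random permutations acting on $k$-tuples have near-optimal spectral gap and $k=\mathrm{poly}(n)$}, preprint, 2024.
\bibitem[CS06]{CS06} B. Collins and P. \'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006), 773--795.
\bibitem[Cul81]{Cul81} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology 20 (1981), 133--145.
\bibitem[DH91]{DH91} A. Duncan and J. Howie, \emph{The genus problem for one-relator products of locally indicable groups}, Math. Z. 208 (1991), 225--237.
\bibitem[HP23]{HP23} L. Hanany and D. Puder, \emph{Word measures on symmetric groups}, Int. Math. Res. Not. 2023, no. 11, 9221--9297.
\bibitem[HW16]{HW16} J. Helfer and D. Wise, \emph{Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups}, Int. Math. Res. Not. 2016; arXiv:1410.2579.
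\bibitem[Koi89]{Koi89} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989), 57--86.
\bibitem[KT87]{KT87} K. Koike and I. Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra 107 (1987), 466--511.
\bibitem[LR97]{LR97} R. Leduc and A. Ram, \emph{A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras}, Adv. Math. 125 (1997), 1--94.
\bibitem[LW17]{LW17} L. Louder and H. Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. 60 (2017); arXiv:1410.2540.
\bibitem[LW22]{LW22} L. Louder and H. Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. 171 (2022); arXiv:1803.02671.
\bibitem[LW24]{LW24} L. Louder and H. Wilton, \emph{Uniform negative immersions and the coherence of one-relator groups}, Invent. Math. 236 (2024), 673--712.
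\bibitem[MdlS24]{MdlS24} M. Magee and M. de la Salle, \emph{Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations}, preprint, 2024.
\bibitem[MP19]{MP19} M. Magee and D. Puder, \emph{Matrix group integrals, surfaces, and mapping class groups I: $\UU(n)$}, Invent. Math. 218 (2019), 341--411.
\bibitem[MP24]{MP24} M. Magee and D. Puder, \emph{Matrix group integrals, surfaces, and mapping class groups II: $\OO(n)$ and $\Sp(n)$}, Math. Ann. 388 (2024), 1437--1494.
\bibitem[PS23]{PS23} D. Puder and Y. Shomroni, \emph{Stable invariants of words from random matrices}, with an appendix with D. Ernst-West and M. Seidel, arXiv:2311.17733.
\bibitem[Sho23]{Sho23} Y. Shomroni, \emph{Word measures on wreath products II}, arXiv:2311.11316.
\bibitem[TS26]{TS26} N. Ta Shma, \emph{Cycle counting and character expectations using alternating structures}, arXiv:2608.27593.
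\bibitem[Wey39]{Wey39} H. Weyl, \emph{The Classical Groups}, Princeton University Press, 1939.
\bibitem[Wil24]{Wil24} H. Wilton, \emph{Rational curvature invariants for 2-complexes}, arXiv:2210.09853.
\end{thebibliography}

\end{document}
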